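\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The Reliability of the Ideal\\ Poisson Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal error exponent of the Poisson channel is known for one user and for two-user multiple access. For the broadcast channel the problem has remained open. This paper studies the Poisson broadcast channel without dark current, with any number of receivers, each having its own gain, rate and error exponent. Under list decoding, the region of achievable rates and exponents is determined completely. Under ordinary decoding, it is determined above the critical rates, and also below them under an explicit separation condition. In particular, when successive gains differ by a factor of at least four, the reliability function is found for every rate of the weakest receiver, provided that the other rates exceed a small threshold. The optimal code is a product of Wyner codes. The low-rate converse couples the outputs of two competing messages through a common Poisson measure and uses the positivity of the Ces\`aro operator. Finally, we show that the separation condition cannot be dropped: without it, a concatenated code can outperform every single-letter superposition code.
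\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{transmitter} that serves several receivers has to divide among them both rate and reliability. The division of rate is well understood for degraded broadcast channels. Much less is known about the exponents with which the receivers' error probabilities can decay simultaneously.

Achievable exponents for superposition coding were given by Gallager \cite{Gallager} and by K\"orner and Sgarro \cite{KS}. Kaspi and Merhav \cite{KM} analyzed optimal decoding, and Averbuch and Merhav \cite{AM} found the exact exponents of the random ensemble. These results do not say whether other codes do better. Weng, Pradhan and Anastasopoulos \cite{WPA} posed the problem of finding the whole error exponent region and gave inner and outer bounds for Gaussian channels. The case of identical receivers is the problem of bit-wise unequal error protection. It has been solved at capacity \cite{BNZ} and for variable-length codes with feedback \cite{NGZC}. For block codes carrying separate messages without feedback, we know of no broadcast channel whose tradeoff has been determined inside the capacity region, apart from cases that reduce to single-user bounds.

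The Poisson channel, which models direct detection of light, is a natural candidate. Wyner \cite{Wyner} found its reliability function at all rates and constructed codes that attain it. Bross, Burnashev and Shamai \cite{BBS} extended this to two-user multiple access. The work on the Poisson broadcast channel \cite{LTU,KNE,SW} concerns its capacity region.

We consider here the ideal Poisson broadcast channel, in which there is no dark current. Theorem 1 characterizes the achievable rates and exponents under list decoding. Theorem 2 and Corollary 1 do so for ordinary decoding over a range of parameters that includes rates below the critical rates. Theorem 3 shows that outside this range superposition coding can be strictly suboptimal.

The form of the answer is suggested by packet networks. Suppose that each packet carries $\lambda$ nats, and that the $k$th message has $R_k$ nats and must be recoverable from any $n_k$ packets. Albanese et al.\ \cite{PET} showed that this requires
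\[
\sum_k R_k/n_k\le\lambda .
\]
On the ideal Poisson channel the photons play the role of packets. If the code has duty cycle $p$, each photon carries at most $\ln(1/p)$ nats. A prescribed exponent forces a receiver to decode even when its photon count is unusually small. These two facts give Theorem 1.

At low rates a shortage of photons is no longer the main cause of errors. For one user, the required converse is the straight-line bound of Shannon, Gallager and Berlekamp \cite{SGB}, which finds two codewords that are close to each other. For a broadcast receiver, each value of the message corresponds to exponentially many codewords, so one must find two \emph{mixtures} that are close to each other. We do this by driving the nonlinear filters of all the mixtures with one Poisson measure.

Several tools come from earlier work. Combining independent codewords by a Boolean operation is known to achieve the capacity region of the broadcast Z channel \cite{Xie}. Laourine and Wagner \cite{LW} split a Poisson observation into conditionally independent parts and used the subadditivity of information in their converse for the wiretap channel. Generating point processes from a common Poisson measure is the Poisson embedding of \cite{BM}. The use of Ramsey's theorem to find a symmetric pair is due to Koml\'os \cite{Komlos} and was brought to coding theory by Blinovsky \cite{Blinovsky}; see also \cite{BD}.

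Section II states the results. Achievability is proved in Section III and the converse in Section IV. Section V proves Theorem 3, and Section VI describes what remains open.

\section{Problem and Result Statement}
The input is a waveform $x(t)\in[0,1]$, $0\le t\le T$. Receiver $k\in\{1,\dots,K\}$ observes a Poisson process of rate $A_kx(t)$, where $A_k>0$. The messages $U=(U_1,\dots,U_K)$ are independent, and $U_k$ is uniform on a set of size $M_k=\lceil e^{R_kT}\rceil$. A code assigns a waveform $x_u$ to each message tuple $u$, and we write $X=x_U$. Receiver $k$ outputs a list of at most $L$ values, and $P_{e,k}$ is the probability that $U_k$ is not on the list.

\begin{definition}
Positive rates and exponents $(R_k,E_k)_{k\le K}$ are \emph{achievable with list size $L$} if there is a sequence of codes with $T\to\infty$ and
\[
P_{e,k}\le e^{-TE_k+o(T)},\qquad k=1,\dots,K.
\]
They are \emph{achievable} if this holds with $L=1$. The \emph{reliability function} $E(R_1,\dots,R_K)$ is the supremum of the achievable common values $E_1=\dots=E_K$.
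\end{definition}

Let $d(n\|a)=n\ln(n/a)-n+a$. For a duty cycle $p\in(0,1]$ put $a_k=A_kp$. We call $p$ \emph{feasible} if $E_k<a_k$ for all $k$. In that case let $n_k\in(0,a_k)$ be the solution of
\[
d(n_k\|a_k)=E_k .
\]

\begin{theorem}
The rates and exponents are achievable with some fixed list size if and only if there is a feasible $p$ such that
\begin{equation}\label{sp}
\sum_{k=1}^K\frac{R_k}{n_k}\le\ln\frac1p .
\end{equation}
\end{theorem}

For a feasible $p$, we say that receiver $k$ is \emph{above the critical rate} if $R_k\ge n_k\ln(a_k/n_k)$, and \emph{below} it otherwise. Define
\[
\ell_k=\begin{cases}R_k/n_k&\text{above the critical rate},\\[1mm]
-\ln\left(1-\dfrac{E_k+R_k}{a_k}\right)&\text{below the critical rate},\end{cases}
\qquad \nu_k=\frac{R_k}{\ell_k}.
\]
Below the critical rate we have $E_k+R_k<a_k-n_k$. With $c=e^{-\ell_k}$ this gives
\begin{equation}\label{low}
n_k<ca_k,\qquad d(ca_k\|a_k)=E_k+R_k-ca_k\ell_k<E_k ,
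\end{equation}
and hence $\nu_k<ca_k$. Thus $\nu_k<a_k$ in both cases. Moreover, $\ell_k$ is the least $\ell$ for which
\begin{equation}\label{F}
\max_{0\le\rho\le1}\left\{a_k(1-e^{-\rho\ell})-\rho R_k\right\}\ge E_k .
\end{equation}
Indeed, equality holds at $\ell=\ell_k$, with maximizer $\rho=\ln(a_k/n_k)/\ell_k$ above the critical rate and $\rho=1$ below it.

We call a feasible $p$ \emph{separating} if, for each receiver $k$ below the critical rate, no $\nu_j$ with $j\ne k$ lies in $[\nu_k,a_k)$. Our main result for ordinary decoding is as follows.

\begin{theorem}
The rates and exponents are achievable if there is a feasible $p$ such that
\begin{equation}\label{rc}
\sum_{k=1}^K\ell_k\le\ln\frac1p .
\end{equation}
Conversely, if they are achievable, then there is a feasible $p$ that satisfies (\ref{sp}), and that also satisfies (\ref{rc}) if it is separating.
\end{theorem}

\begin{corollary}
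In each of the following cases, the rates and exponents are achievable if and only if (\ref{rc}) holds for some feasible $p$:
\begin{enumerate}
\item[(i)] the gains are arbitrary, and $E_k\le R_k^2/(2A_k)$ for all $k$;
\item[(ii)] $A_k\ge4A_{k+1}$ and $E_k\le\min\{E_{k+1},2R_k\}$ for all $k<K$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
We show that every feasible $p$ is separating. In case (i), let $z=\ln(a_k/n_k)$. Then $E_k=n_k(e^z-1-z)\ge n_kz^2/2$, so $(n_kz)^2\le2A_kE_k\le R_k^2$. All receivers are therefore above the critical rate.

In case (ii), fix $k<K$ and take $\ell=R_k/a_{k+1}$ and $\rho=E_k/(2R_k)\le1$. Then $\rho\ell=E_k/(2a_{k+1})\le1/2$, so $1-e^{-\rho\ell}\ge3\rho\ell/4$ and (\ref{F}) holds. Hence $\ell_k\le\ell$, that is, $\nu_k\ge a_{k+1}$. The intervals $[\nu_k,a_k)$ are thus disjoint.
\end{IEEEproof}

For $K=1$ the corollary reduces to Wyner's exponent $\max_{p,\rho}\{A_1(p-p^{1+\rho})-\rho R_1\}$, which is at most $A_1/4$.

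\textbf{Well separated receivers:} Suppose that $A_k\ge4A_{k+1}$ and $R_k\ge A_K/8$ for all $k<K$. Fixing the first $K-1$ messages shows that a common exponent cannot exceed $A_K/4$, so case (ii) applies. For every $R_K>0$, the reliability function is therefore the supremum of the common exponents allowed by (\ref{rc}). When all receivers are below the critical rate, this condition reads
\[
\prod_{k=1}^K\left(1-\frac{E+R_k}{A_kp}\right)\ge p .
\]
For example, let $A_1=4$, $A_2=1$, $R_1=1/8$ and $R_2\to0$. The reliability is then about $0.20$, while time sharing between Wyner codes gives $0.175$.

\section{Achievability}
The waveforms of a Wyner code \cite{Wyner} behave like independent random variables on the time axis. We use a version in which the independence is exact. Let $\ell_1,\dots,\ell_K$ be any positive numbers with $\sum_k\ell_k\le\ln(1/p)$.

\textbf{Product code:} Regard $[0,T]$, with normalized Lebesgue measure, as a probability space. By dividing it into finitely many intervals, construct independent $\{0,1\}$-valued functions $B_0$ and $B_k(m)$, for $k\le K$ and $m\le M_k$. The mean of $B_k(m)$ is $e^{-\ell_k}$ and the mean of $B_0$ is $p\exp(\sum_k\ell_k)$.

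\textbf{Encoding:} The transmitter sends $X=B_0\prod_kB_k(U_k)$. This waveform has duty cycle $p$.

\textbf{Decoding:} Receiver $k$ keeps every $m$ such that $B_k(m)$ equals one at all of its arrival times. It fails if more than $L$ values are kept.

\textbf{Analysis of $P_{e,k}$:} The true message is always kept. The number $N$ of photons is Poisson with mean $a_kT$, and their times are i.i.d.\ uniform on $\{X=1\}$. Given $N$, the wrong messages are therefore kept independently, each with probability $e^{-N\ell_k}$. For $0\le\rho\le L$,
\[
P_{e,k}\le\E\min\{1,e^{L(R_kT-N\ell_k)}\}\le\E\,e^{\rho(R_kT-N\ell_k)}
=e^{-T[a_k(1-e^{-\rho\ell_k})-\rho R_k]} .
\]
With $L=1$ and (\ref{F}), this proves the direct part of Theorem 2. For Theorem 1, take $\ell_k=R_k/n_k$ and $\rho=\ln(a_k/n_k)/\ell_k$, and let $L$ exceed these $K$ values of $\rho$.

\section{The Converse}
We first pass to waveforms of equal weight. Given codes that achieve $(R_k,E_k)_{k\le K}$, sort the message tuples by the value of $\lceil\int x_u\rceil$. Let $\mathcal G$ be the largest class and $W$ its value. Conditioning on $U\in\mathcal G$ multiplies each error probability by at most $T+2$. Extend each $x_u$ to $(T,T+1]$ by the constant $W-\int_0^Tx_u$, which the receivers may ignore. Along a subsequence we obtain, for some $p\in[0,1]$, codes with the following properties:
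\begin{itemize}
\item $U$ is uniform on a set $\mathcal G$ of tuples with $\ln|\mathcal G|=T\sum_kR_k-o(T)$;
\item each waveform maps $[0,T+1]$ to $[0,1]$ and has integral $W=pT+o(T)$;
\item $P_{e,k}\le e^{-TE_k+o(T)}$ for all $k$.
\end{itemize}
We call such a sequence \emph{admissible}. It remains admissible if $\mathcal G$ is replaced by a subset whose relative size is bounded away from zero. We pass to further subsequences freely.

The photon count of receiver $k$ is now Poisson with mean $A_kW$ and is independent of $U$. Given the count, the unordered arrival times are i.i.d.\ with density $X/W$. Let $\tau_1,\tau_2,\dots$ be such a sequence and write $\tau^j=(\tau_1,\dots,\tau_j)$. If $\pi_k(j)$ is the least error probability for $U_k$ given $\tau^j$, then
\begin{equation}\label{count}
P_{e,k}\ge e^{-A_kW}\frac{(A_kW)^j}{j!}\,\pi_k(j).
\end{equation}
Each value of $U_k$ has probability at most $e^{-TR_k+o(T)}$, so $\pi_k(0)\to1$. Hence $E_k\le a_k$, and in particular $p>0$. Put $\lambda=\ln(1/p)$.

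\subsection{List decoding}
Let $S_k=(U_{k+1},\dots,U_K)$ for $0\le k\le K$. The next two lemmas hold for any numbering of the receivers.

\begin{lemma}\label{concave}
Along a subsequence, the limits
\[
I_k(n)=\lim\frac1T I(X;\tau^{\lfloor nT\rfloor}|S_k),\qquad n\ge0,
\]
exist. They are concave, nondecreasing and $\lambda$-Lipschitz, with $I_k(0)=0$ and $I_0\equiv0$. The function $J_k=I_k-I_{k-1}$ is nondecreasing and $\lambda$-Lipschitz, and
\begin{equation}\label{J}
J_k(n)=R_k-\lim\frac1TH(U_k|S_k,\tau^{\lfloor nT\rfloor}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Since the photons are i.i.d.\ given $X$,
\[
I(X;\tau_{j+1}|S_k,\tau^j)=I(X;\tau_1|S_k)-I(\tau^j;\tau_{j+1}|S_k),
\]
and this is nonincreasing in $j$. Comparing $X/W$ with the uniform density and using $X\le1$ gives $I(X;\tau_1|S_k)\le\ln((T+1)/W)$. The claims about $I_k$ follow from the Arzel\`a--Ascoli theorem.

By the chain rule, $J_k(n)$ is the limit of $I(U_k;\tau^{\lfloor nT\rfloor}|S_k)/T$. The entropies $H(U_k|S_k)\le\ln M_k$ add up to $\ln|\mathcal G|$, so each equals $TR_k+o(T)$. This gives (\ref{J}).
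\end{IEEEproof}

\begin{lemma}\label{decode}
The duty cycle $p$ is feasible. For $n>n_k$ we have $\pi_k(\lfloor nT\rfloor)\to0$, and $J_k(n_k)=R_k$.
\end{lemma}
\begin{IEEEproof}
For $j=\lfloor nT\rfloor$, the Poisson probability in (\ref{count}) is $e^{-Td(n\|a_k)+o(T)}$. Thus $\pi_k(j)\to0$ if $d(n\|a_k)<E_k$, and by monotonicity for all larger $n$. Fano's inequality for lists and (\ref{J}) then give $J_k(n)=R_k$. If $E_k=a_k$, this holds for all $n>0$, which contradicts $J_k(n)\le\lambda n$. So $E_k<a_k$, and the last claim follows by continuity.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse of Theorem 1]
Number the receivers so that $n_1\ge\dots\ge n_K$. Then $I_1(n_1)=R_1$, and for $k\ge2$ concavity gives
\[
\frac{I_k(n_k)}{n_k}=\frac{R_k}{n_k}+\frac{I_{k-1}(n_k)}{n_k}\ge\frac{R_k}{n_k}+\frac{I_{k-1}(n_{k-1})}{n_{k-1}} .
\]
Hence $\sum_kR_k/n_k\le I_K(n_K)/n_K\le\lambda$.
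\end{IEEEproof}

\subsection{Ordinary decoding}
From now on $L=1$. We need a Hilbert space form of Koml\'os's principle \cite{Komlos}, which is proved in Appendix A.

\begin{lemma}\label{ramsey}
For each $\delta\in(0,1/2)$ there is an integer $r$ with the following property. If $f_1,\dots,f_r,g_1,\dots,g_r$ lie in the unit ball of a real Hilbert space, then there is a set $F$ of at least $1/\delta$ indices such that
\[
|\langle f_i,g_{i'}\rangle-\langle f_{i'},g_i\rangle|\le\delta\qquad\text{for all }i,i'\in F .
\]
\end{lemma}

We say that $U_k$ is \emph{diffuse at $n$} if the posterior probability $P(U_k|S_k,\tau^{\lfloor nT\rfloor})$ of the true message tends to zero in probability. The next lemma takes the place of the straight-line bound.

\begin{lemma}\label{key}
Let $0<c<1$ and $0<n<ca_k$, and put $m=a_k-n/c$. If $U_k$ is diffuse at $n$, then
\[
E_k\le d(ca_k\|a_k)+cG,\qquad\text{where}\quad G=\frac mnI_k(n)-I_{k-1}(n+m)+I_{k-1}(n).
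\]
\end{lemma}
\begin{IEEEproof}
Write $V=U_k$, $j=\lfloor nT\rfloor$ and $\gamma=1-c+c\ln c$, so that $d(ca\|a)=a\gamma$ for every $a>0$.

\emph{Step 1: splitting the observation.} The output of receiver $k$ is the union of two conditionally independent Poisson processes with rates proportional to $X$ and mean counts $nT/c$ and $\mu=A_kW-nT/c=mT+o(T)$. Give the receiver both processes, and also $S_k$. With probability $e^{-T\gamma n/c+o(T)}$, independently of $U$, the first process has exactly $j$ points. Condition on this event and put $\omega=(S_k,\tau^j)$.

Attach to each point of the second process an independent label $s$, uniform on $[0,\mu/W]$. This gives a Poisson process $Y$ with intensity $X(t)$ on $\mathcal R=[0,\mu/W]\times[0,T+1]$. All double integrals below are over $(s,t)\in\mathcal R$. Let $\hat V(\omega,Y)$ be any decoder. Since $n/c+m=a_k$, it suffices to prove that
\begin{equation}\label{goal}
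\limsup-\frac1T\ln\Pr[\hat V\ne V]\le m\gamma+cG .
\end{equation}

\emph{Step 2: coupling the filters.} Let $\bar q(t)=\E[X(t)|\omega]$. Let $q^v(s,t)$ be the conditional mean of $X(t)$ given $\omega$, the event $V=v$, and the points of $Y$ with labels less than $s$. All waveforms have the same integral, so the corresponding posterior of a tuple $u$ is proportional to $P(u|\omega,v)\prod x_u(t)$, the product being over those points. Given $\omega$ and $V=v$, the process $Y$ has predictable intensity $q^v$, and $\int q^v(s,t)\,dt=W$.

Let $\Pi$ be a unit-rate Poisson process on $\mathcal R\times[0,1]$, independent of $\omega$. For each $v$ with $P(v|\omega)>0$, construct $Y^v$ as follows. Scan the points $(s,t,w)$ of $\Pi$ in increasing order of $s$, and accept $(s,t)$ if $w\le q^v(s,t)$, where $q^v$ is computed from the points already accepted. Then $Y^v$ has the law of $Y$ given $\omega$ and $V=v$.

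Fix $\delta\in(0,1/2)$ and take $r$ from Lemma \ref{ramsey}. Draw $V_1,\dots,V_r$ i.i.d.\ from $P(\cdot|\omega)$, independently of $\Pi$, and call the resulting law $\mathbb Q$. Let $q_i=q^{V_i}$ be the intensity of $Y^{V_i}$, and put
\[
\xi_i=\iint q_i\ln\frac{q_i}{\bar q}\ \ge0 .
\]
We compute its mean in the original model, where $q^V$ is a conditional mean of $X$:
\[
\E\xi_i=\E\iint X\ln\frac X{\bar q}-\E\iint X\ln\frac X{q^V}
=\mu I(X;\tau_{j+1}|\omega)-I(X;Y|\omega,V).
\]
By the proof of Lemma \ref{concave}, the first term is at most $\mu I(X;\tau^j|S_k)/j$. The second term is the information in a Poisson$(\mu)$ number of further photons, given $S_{k-1}$ and $\tau^j$. Each photon adds a bounded amount of information, so this term is $T[I_{k-1}(n+m)-I_{k-1}(n)]+o(T)$. Therefore $\E\xi_i\le TG+o(T)$.

Put $\xi^*=T(G+\delta)$. By Markov's inequality, $\mathbb Q(\xi_1\le\xi^*)$ is bounded away from zero. The $\xi_i$ are i.i.d.\ given $(\omega,\Pi)$, so by Jensen's inequality the same is true of $\mathbb Q(\max_i\xi_i\le\xi^*)$. Also $\mathbb Q(V_1=V_2)=\E P(V|\omega)\to0$, since $V$ is diffuse. With probability bounded away from zero, then,
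\begin{equation}\label{good}
V_1,\dots,V_r\text{ are distinct and }\max_i\xi_i\le\xi^* .
\end{equation}

\emph{Step 3: finding a close pair.} The common points of $Y^{V_i}$ and $Y^{V_{i'}}$ have intensity $\kappa_{ii'}q_i$, where $\kappa_{ii'}=\min\{1,q_{i'}/q_i\}$ and $\kappa_{ii'}=1$ if $q_i=0$. Define the cost of this thinning by
\[
C_{ii'}=\iint q_i\,(\kappa_{ii'}\ln\kappa_{ii'}-\kappa_{ii'}+1).
\]
In $L^2(\mathcal R\times(0,\infty))$, with last coordinate $w$, consider
\[
f_i=\mathbf 1\{w\le q_i\},\qquad g_i=\min\{1,q_i/w\},\qquad h=c\min\{1,\bar q/(cw)\}.
\]
For $x,y>0$ we have
\begin{equation}\label{kernel}
\int_0^\infty\min\{1,x/w\}\min\{1,y/w\}\,dw=\min\{x,y\}\left(2+\left|\ln\frac yx\right|\right)\ge x\left(2+\ln\frac yx\right).
\end{equation}
The last step is an equality for $x\le y$. For $x=ye^z$ with $z>0$ it states that $2+z\ge e^z(2-z)$, which is $\tanh(z/2)\le z/2$. Integrating over $w$ now gives $\|f_i\|^2=\mu$, $\|g_i\|^2=2\mu$, $\|h\|^2=2c\mu$, and
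\begin{align}
C_{ii'}&=\mu-\langle f_i,g_{i'}\rangle,\label{id1}\\
\langle f_i,g_{i'}\rangle+\langle f_{i'},g_i\rangle&=\langle g_i,g_{i'}\rangle,\label{id2}\\
\langle g_i,h\rangle&\ge c\mu(2-\ln c)-c\xi_i .\label{id3}
\end{align}
Here $g_i=\mathcal Hf_i$ for the Ces\`aro operator $\mathcal H$, and (\ref{id2}) is an instance of the identity $\mathcal H+\mathcal H^*=\mathcal H^*\mathcal H$ \cite{BHS}.

Suppose that (\ref{good}) holds. Lemma \ref{ramsey}, applied to the vectors divided by $\sqrt{2\mu}$, gives a set $F$ on which $|C_{ii'}-C_{i'i}|\le2\mu\delta$. Let $\bar g$ be the average of the $g_i$ over $F$. By (\ref{id3}),
\[
\|\bar g\|^2\ge2\langle\bar g,h\rangle-\|h\|^2\ge2\mu(1-\gamma)-2c\xi^* .
\]
The diagonal terms contribute at most $2\mu\delta$ to $\|\bar g\|^2$, and all terms are nonnegative. So some $i\ne i'$ in $F$ satisfy $\langle g_i,g_{i'}\rangle\ge\|\bar g\|^2-2\mu\delta$. By (\ref{id1}) and (\ref{id2}), this pair has $C_{ii'}+C_{i'i}\le2(\mu\gamma+c\xi^*+\mu\delta)$. Both of its costs are therefore at most
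\[
C^*=\mu\gamma+c\xi^*+2\mu\delta .
\]
By exchangeability, the event $\mathcal B=\{V_1\ne V_2,\ C_{12}\le C^*,\ C_{21}\le C^*\}$ has probability at least some $\beta>0$ for all large $T$.

\emph{Step 4: change of measure.} Let $Z=Y^{V_1}\cap Y^{V_2}$, and apply the decoder to $(\omega,Z)$. Its input and the event $\mathcal B$ are symmetric in the indices $1$ and $2$. On $\mathcal B$ it cannot be correct for both, so
\begin{equation}\label{half}
\mathbb Q(\mathcal B,\ \hat V(\omega,Z)\ne V_1)\ge\beta/2 .
\end{equation}
Put $\kappa=\kappa_{12}$ and $Z_i=Y^{V_i}\setminus Z$ for $i=1,2$. Given $(\omega,V_1,V_2)$, the processes $Z,Z_1,Z_2$ have intensities $\kappa q_1$, $(1-\kappa)q_1$ and $(q_2-q_1)^+$. The density of a point process with bounded predictable intensity is the product of the intensities at its points, times the exponential of minus the integrated intensity \cite{Bremaud}.

Draw $U$ from its posterior given $(\omega,V_1,Y^{V_1})$, and put $X=x_U$. This multiplies the density by $P(U|\omega,V_1)\prod_{Z\cup Z_1}X/q_1$. Since $\iint X=\iint q_1$, it follows that, conditionally on $U$ as well, the three intensities are
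\[
\kappa X,\qquad(1-\kappa)X,\qquad(q_2-q_1)^+ .
\]
Define $\mathbb P$ by keeping the law of $(\omega,V_1,V_2,U)$ and replacing the first intensity by $X$. A point at which $q_2=0$ is ignored by the second filter; under $\mathbb Q$ that filter meets no such point. Under $\mathbb P$, the triple $(\omega,V_1,Z)$ has the law of $(\omega,V,Y)$. The log-likelihood ratio is
\[
\Lambda=\ln\frac{d\mathbb Q}{d\mathbb P}=\sum_Z\ln\kappa+\iint(1-\kappa)X ,
\]
and hence
\[
\Lambda-C_{12}=\Big[\sum_Z\ln\kappa-\iint q_1\kappa\ln\kappa\Big]
+\Big[|Z_1|-\iint(1-\kappa)q_1\Big]-\Big[|Z_1|-\iint(1-\kappa)X\Big].
\]
Under $\mathbb Q$ each bracket is a compensated sum, the first two in the filtration without $U$ and the third in the filtration with $U$. Each has mean zero and variance at most $\mu$, since $\kappa\ln^2\kappa\le1$. Thus $\Lambda\le C_{12}+\delta T$ with probability tending to one. With (\ref{half}) this gives
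\[
\mathbb P(\hat V(\omega,Z)\ne V_1)\ge\frac\beta4e^{-C^*-\delta T}
\]
for large $T$. Letting $T\to\infty$ and then $\delta\to0$ proves (\ref{goal}).
\end{IEEEproof}

To apply Lemma \ref{key} we need a point at which $U_k$ is diffuse but nearly decoded. The next lemma, proved in Appendix B, provides one.

\begin{lemma}\label{split}
Fix $k$ and $\epsilon>0$. Up to a vanishing fraction, $\mathcal G$ can be split into finitely many classes whose relative sizes converge to positive numbers $\alpha_i$, with the following properties.
\begin{enumerate}
\item[(a)] $I_k=\sum_i\alpha_iI_k^{(i)}$, where the superscript refers to the admissible sequence formed by class $i$.
\item[(b)] For each class there is an $n\ge0$ such that $J_k^{(i)}(n)\ge R_k-\epsilon$, and such that either $n=0$ or $U_k$ is diffuse at $n$ within the class.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of the converse of Theorem 2]
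We have shown that $p$ is feasible and satisfies (\ref{sp}). Suppose that it is separating. Number the receivers so that $\nu_1\ge\dots\ge\nu_K$, and put $\Sigma_k=\ell_1+\dots+\ell_k$. We prove by induction on $k$ that every admissible sequence with duty cycle $p$ satisfies
\begin{equation}\label{ind}
I_k(n)\ge n\Sigma_k\qquad\text{for }n\le\nu_k .
\end{equation}
For $k=K$ this gives $\Sigma_K\le\lambda$, which is (\ref{rc}). For $k=0$ it is trivial, with $\nu_0=\infty$. By concavity it suffices to treat $n=\nu_k$.

If receiver $k$ is above the critical rate, then $\nu_k=n_k$. Lemma \ref{decode} and the induction hypothesis give $I_k(\nu_k)=R_k+I_{k-1}(\nu_k)\ge\nu_k\Sigma_k$.

If it is below the critical rate, separation gives $\nu_{k-1}\ge a_k$. Put $c=e^{-\ell_k}$, fix $\epsilon>0$, and let $\epsilon'=c\epsilon/((1-c)\ell_k)$. Take a class from Lemma \ref{split} with its point $n$, and drop the superscript. We claim that
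\begin{equation}\label{claim}
I_k(\nu_k)\ge\nu_k\Sigma_k-\epsilon-\lambda\epsilon' .
\end{equation}
We may assume that $I_k(\nu_k)<\nu_k\Sigma_k$.

Suppose that $n>\nu_k$. Then $U_k$ is diffuse at $n$, so $n\le n_k<ca_k$ by Lemma \ref{decode} and (\ref{low}). Lemma \ref{key} applies, with $m=a_k-n/c$. Concavity gives $I_k(n)\le n\Sigma_k$, and so $I_{k-1}(n)\le n\Sigma_k-R_k+\epsilon$. Since $n+m\le a_k\le\nu_{k-1}$, the induction hypothesis gives $I_{k-1}(n+m)\ge(n+m)\Sigma_{k-1}$. Consequently
\[
G\le(n+m)\ell_k-R_k+\epsilon .
\]
Substitute this and (\ref{low}) into Lemma \ref{key}, and use $c(n+m)=ca_k-(1-c)n$. The result is
\[
0\le(1-c)(R_k-n\ell_k)+c\epsilon .
\]
Thus $n\le\nu_k+\epsilon'$, and this is also true when $n\le\nu_k$.

Since $J_k$ is nondecreasing and $\lambda$-Lipschitz, $J_k(\nu_k)\ge R_k-\epsilon-\lambda\epsilon'$. Adding $I_{k-1}(\nu_k)\ge\nu_k\Sigma_{k-1}$ proves (\ref{claim}). Averaging over the classes and letting $\epsilon\to0$ gives (\ref{ind}).
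\end{IEEEproof}

\section{Beyond Superposition Coding}
We now show that (\ref{rc}) is not necessary in general, and that single-letter superposition coding does not close the gap. Let $K=2$. Fix a random variable $Q$ with finitely many values in $[0,1]$ and mean $p$. On the probability space $[0,T]$, construct i.i.d.\ copies $Q(m_2)$ of $Q$, the cloud centers. Given these, let the waveforms $x_{m_1,m_2}$ be independent $\{0,1\}$-valued variables with means $Q(m_2)$. We call this a \emph{superposition code}. It is the form taken by the usual random superposition ensemble when the symbol duration tends to zero.

\begin{theorem}
Let $A_1=A_2=1$, $R_1=0.1$ and $E_1=0.005$. There are $R_2,E_2>0$ such that the rates and exponents are achievable, but (\ref{rc}) fails for every feasible $p$, and no superposition code achieves them with any decoders.
\end{theorem}

Since $E_1=R_1^2/2$, receiver 1 is above the critical rate for every $p>E_1$, so $\ell_1=R_1/n_1$. Define
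\[
E^*=\max_{E_1<p\le1}\left\{p-p^2e^{\ell_1}\right\}.
\]
The maximum exists because the expression is continuous and tends to $-\infty$ as $p\downarrow E_1$. From $d(n\|p)\ge(p-n)^2/(2p)$ for $n\le p$ we get $p-n_1\le\sqrt{2pE_1}\le0.1$. Taking $p=1/2$ then gives $E^*>0.18$.

By (\ref{F}), condition (\ref{rc}) implies $E_2\le p(1-e^{-\ell_2})\le E^*$. We show that superposition codes also have $E_2\le E^*$, and that a concatenated code has $E_2>E^*$.

\subsection{Converse for superposition codes}
Let $\ell=\E[Q\ln(1/Q)]/p$. Comparing the photon density $X/(pT)$ with $Q(U_2)/(pT)$ shows that $I(X;\tau_1|U_2)\le\ell$. Hence Lemma \ref{decode} gives $p>E_1$ and $R_1\le n_1\ell$, that is, $\ell\ge\ell_1$.

Suppose that receiver 2 gets $j=\lfloor nT\rfloor$ photons. Let $\zeta_m$ be the number of waveforms of cloud $m$ that equal one at all $j$ arrival times. Given $U_2=m$, the density of $\tau^j$ with respect to the uniform law is $\zeta_m/(M_1p^j)$. Under the uniform law the $\zeta_m$ are i.i.d. Comparing the messages in pairs gives
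\[
\pi_2(j)\ge\frac{\E\min\{\zeta_1,\zeta_2\}}{2M_1p^j},
\]
with the expectation taken under the uniform law.

Under that law, the values $Q_1,\dots,Q_j$ of a cloud center at the arrival times are i.i.d.\ copies of $Q$. Tilting their law by $\prod_i(Q_i/p)$ and using the law of large numbers, we find that $\prod_iQ_i=e^{-j\ell+o(T)}$ with probability at least $e^{-j(\lambda-\ell)-o(T)}$. On this event $\zeta_m$ is conditionally binomial with mean $\sigma=M_1e^{-j\ell+o(T)}$. It is then at least $\max\{1,\sigma/2\}$ with probability at least $\min\{1,\sigma\}/2$. Therefore
\[
\E\min\{\zeta_1,\zeta_2\}\ge e^{-2j(\lambda-\ell)-o(T)}\,\sigma\min\{1,\sigma\}.
\]
With (\ref{count}) this gives, for every $n>0$,
\[
E_2\le d(n\|p)+n(\lambda-\ell)+(n\ell-R_1)^+ .
\]
The right side is nonincreasing in $\ell$. For $n\le n_1$ we conclude that $E_2\le d(n\|p)+n(\lambda-\ell_1)$.

If $p^2e^{\ell_1}\le n_1$, the choice $n=p^2e^{\ell_1}$ gives $E_2\le p-p^2e^{\ell_1}\le E^*$. Otherwise $\lambda-\ell_1<\ln(p/n_1)$, and the choice $n=n_1$ gives $E_2\le p-n_1\le0.1<E^*$.

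\subsection{Direct result}
Let $p$ attain $E^*$, and let $\rho\in(0,1]$ satisfy $p(1-e^{-\rho\ell_1})-\rho R_1=E_1$. Take $\ell$ slightly larger than $\ell_1$ and put $b=e^{-\ell}$. We choose $\ell$ so that $\beta=p/b$ is rational and less than one. Divide $[0,T]$ into $D$ segments of a fixed length $\Delta$, with $\beta D$ an integer. The length $\Delta$ is large and is chosen so that
\[
N_0=\exp\{b\Delta(1-b^\rho)/\rho\}
\]
is an integer.

\textbf{Encoding:} Assign to each $m_2$ a set of $\beta D$ active segments, in such a way that any two sets share at most $(\beta^2+\epsilon)D$ segments. By Hoeffding's bound for the hypergeometric law, a greedy choice produces at least $e^{2\epsilon^2D}$ such sets. We may therefore take $R_2=\epsilon^2/\Delta$.

On each segment, construct independent $\{0,1\}$-valued functions $B(m_2,i)$, $i\le N_0$, of mean $b$. For each $m_1$ and each segment, choose an index $i$ uniformly and independently. The waveform for $(m_1,m_2)$ is the selected $B(m_2,i)$ on the active segments of $m_2$, and zero elsewhere.

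\textbf{Decoding:} Both receivers keep $m_2$ if no photon falls outside its active segments and if, on each active segment, some $B(m_2,i)$ equals one at all arrival times. Receiver 1 then keeps $m_1$ if the waveform for $(m_1,m_2)$ equals one at all arrival times. The true messages are always kept.

\textbf{Analysis of $P_{e,2}$:} The count $N$ on a segment that is active for the true message is Poisson with mean $b\Delta$. If that segment is inactive for a wrong $m_2$, the wrong message survives it with probability $e^{-b\Delta}$. If it is active, the wrong message survives with probability at most
\[
\E\min\{1,N_0b^N\}\le N_0^{\rho/2}\,\E\,b^{\rho N/2}=e^{-\eta\Delta},\qquad\eta=\frac b2(1-b^{\rho/2})^2\le b .
\]
The segments are independent, so the union bound gives the exponent
\[
E_2=p-(b-\eta)(\beta^2+\epsilon)-R_2
\]
for every choice of the indices. As $\ell\downarrow\ell_1$, the quantity $p-b\beta^2$ tends to $E^*$ and $\eta\beta^2$ tends to a positive limit. We can thus fix $\ell$ and $\epsilon$ so that $E_2>E^*$ for all $\Delta\ge1$.

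\textbf{Analysis of $P_{e,1}$:} Receiver 1 finds $U_2$ with exponent $E_2>E_1$. Given the counts, a wrong $m_1$ is kept with probability at most $\prod(N_0^{-1}+b^N)$, where the product is over the active segments and we average over the indices. The probability that some wrong $m_1$ is kept is therefore at most
\[
e^{\rho R_1T}\left(N_0^{-\rho}+\E\,b^{\rho N}\right)^{\beta D}
=\exp\left\{-T\left[p(1-e^{-\rho\ell})-\rho R_1-\frac{\beta\ln2}\Delta\right]\right\}.
\]
Since $\ell>\ell_1$, the bracket exceeds $E_1$ for large $\Delta$. Some choice of the indices does at least as well as the average. This proves Theorem 3.

\section{Conclusion and Discussion}
We have determined the rates and error exponents of the ideal Poisson broadcast channel under list decoding. Under ordinary decoding we have determined them above the critical rates, and below the critical rates when the receivers are separated. In all these cases a product of Wyner codes is optimal, and each receiver needs only its own codebook.

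The case left open is that of a receiver $k$ below the critical rate with some other $\nu_j$ in $[\nu_k,a_k)$. Such a receiver typically has enough photons to decode message $j$, and a code can exploit this. In Section V, receiver 2 decodes local pieces of the other message on the segments where two clouds overlap. We do not know the optimal exponents in this case.

Dark current is also not covered. It degrades the channel, so our necessary conditions remain valid. We do not expect them to be tight, because a receiver can then be misled by extra photons as well as by missing ones.

\appendices
\section{Proof of Lemma \ref{ramsey}}
Fix $\eta\in(0,1)$ and an integer $N$. Color each pair $i<i'$ by the triple
\[
\big(\langle f_i,g_{i'}\rangle,\ \langle f_{i'},g_i\rangle,\ \langle f_i,f_{i'}\rangle\big),
\]
with each entry rounded to the nearest multiple of $\eta$. By Ramsey's theorem, if $r$ is large enough there is a set $F$ of $2N+1$ indices whose pairs all have the same color $(x,y,z)$.

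Let $f^-$ and $f^+$ be the averages of $f_i$ over the first and the last $N$ indices of $F$, and let $i_0$ be the middle index. Then $\|f^\pm\|^2\le z+\eta+3/N$ and $\langle f^-,f^+\rangle\ge z-\eta$. Hence $\|f^--f^+\|^2\le4\eta+6/N$. The numbers $\langle f^-,g_{i_0}\rangle$ and $\langle f^+,g_{i_0}\rangle$ are within $\eta$ of $x$ and $y$, respectively. For $i,i'\in F$ it follows that
\[
|\langle f_i,g_{i'}\rangle-\langle f_{i'},g_i\rangle|\le|x-y|+2\eta\le4\eta+\sqrt{4\eta+6/N}.
\]
It remains to take $\eta$ small and $N$ large.

\section{Proof of Lemma \ref{split}}
Let $\imath_j=-\ln P(U_k|S_k,\tau^j)$. By Bayes' rule,
\[
\imath_j-\imath_{j-1}=\ln\bar q(\tau_j)-\ln q(\tau_j),
\]
where $\bar q=\E[X|S_k,\tau^{j-1}]$ and $q=\E[X|S_{k-1},\tau^{j-1}]$. We have $\E\ln^2q(\tau_j)=W^{-1}\E\int q\ln^2q\le(T+1)/W$, and likewise for $\bar q$. Given $U$, the variable $\imath_j$ is a symmetric function of $j$ i.i.d.\ photons. The Efron--Stein inequality \cite[Thm.~3.1]{BLM} therefore gives
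\begin{equation}\label{var}
\E\,\mathrm{Var}(\imath_j|U)\le j\,\E(\imath_j-\imath_{j-1})^2\le4j(T+1)/W .
\end{equation}

Put $\eta=\epsilon/(1+\lambda)$ and $\phi_u(n)=\E[\imath_{\lfloor nT\rfloor}|U=u]/T$. Let $n^\circ>a_k$ be a multiple of $\eta$. By Lemma \ref{decode} and (\ref{J}), $\E\phi_U(n^\circ)\to0$. So all but a vanishing fraction of the tuples satisfy $\phi_u(n^\circ)\le\eta$. Sort these tuples by the least positive multiple $n'$ of $\eta$ for which $\phi_u(n')\le\eta$. Pass to a subsequence along which the relative sizes converge, and discard the classes whose limit is zero.

Conditioning on the class changes $I(X;\tau^j|S_k)$ by at most the entropy of the class label, which is bounded. The discarded tuples contribute $o(T)$. This proves (a).

Let $\mathcal C$ be a class with value $n'$, and put $n=n'-\eta$. Entropy is at most cross-entropy, so
\[
H(U_k|S_k,\tau^{\lfloor n'T\rfloor},U\in\mathcal C)\le\E[\imath_{\lfloor n'T\rfloor}|U\in\mathcal C]\le\eta T .
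\]
Within the class, (\ref{J}) and the Lipschitz bound now give $J_k(n)\ge R_k-\eta-\lambda\eta=R_k-\epsilon$.

Finally, suppose that $n>0$ and let $j=\lfloor nT\rfloor$. On $\mathcal C$ we have $\phi_u(n)>\eta$. By (\ref{var}), $\imath_j\ge\eta T/2$ with conditional probability tending to one given $U\in\mathcal C$. Under the same conditioning, the event $P(U\in\mathcal C|S_k,\tau^j)<1/T$ has probability at most $1/(T\Pr[U\in\mathcal C])$, which tends to zero. Outside these exceptional events,
\[
P(U_k|S_k,\tau^j,U\in\mathcal C)\le\frac{e^{-\imath_j}}{P(U\in\mathcal C|S_k,\tau^j)}\le Te^{-\eta T/2}.
\]
Hence $U_k$ is diffuse at $n$ within the class, which proves (b).

\begin{thebibliography}{99}
\bibitem{Gallager} R. G. Gallager, ``Capacity and coding for degraded broadcast channels,'' \emph{Probl. Inf. Transm.}, vol. 10, 1974.
\bibitem{KS} J. K\"orner and A. Sgarro, ``Universally attainable error exponents for broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 26, 1980.
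\bibitem{KM} Y. Kaspi and N. Merhav, ``Error exponents for broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{AM} R. Averbuch and N. Merhav, ``Exact random coding exponents and universal decoders for the asymmetric broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{WPA} L. Weng, S. S. Pradhan, and A. Anastasopoulos, ``Error exponent regions for Gaussian broadcast and multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{BNZ} S. Borade, B. Nakibo\u{g}lu, and L. Zheng, ``Unequal error protection: An information-theoretic perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{NGZC} B. Nakibo\u{g}lu, S. K. Gorantla, L. Zheng, and T. P. Coleman, ``Bit-wise unequal error protection for variable-length block codes with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
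\bibitem{Wyner} A. D. Wyner, ``Capacity and error exponent for the direct detection photon channel, Parts I and II,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, 1988.
\bibitem{BBS} S. I. Bross, M. V. Burnashev, and S. Shamai, ``Error exponents for the two-user Poisson multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
\bibitem{LTU} A. Lapidoth, \.{I}. E. Telatar, and R. Urbanke, ``On wide-band broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{KNE} H. Kim, B. Nachman, and A. El Gamal, ``Superposition coding is almost always optimal for the Poisson broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{SW} N. V. Shende and A. B. Wagner, ``The stochastic-calculus approach to multi-receiver Poisson channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{PET} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby, and M. Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
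\bibitem{SGB} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels, I and II,'' \emph{Inf. Control}, vol. 10, 1967.
\bibitem{Xie} B. Xie, M. Griot, A. I. Vila Casado, and R. D. Wesel, ``Optimal transmission strategy and explicit capacity region for broadcast Z channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{LW} A. Laourine and A. B. Wagner, ``The degraded Poisson wiretap channel,'' arXiv:1004.0269, 2010.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e, ``Stability of nonlinear Hawkes processes,'' \emph{Ann. Probab.}, vol. 24, 1996.
\bibitem{Komlos} J. Koml\'os, ``A strange pigeon-hole principle,'' \emph{Order}, vol. 7, 1990.
\bibitem{Blinovsky} V. M. Blinovsky, ``New approach to estimation of the decoding error probability,'' \emph{Probl. Inf. Transm.}, vol. 38, 2002.
\bibitem{BD} M. Bondaschi and M. Dalai, ``A revisitation of low-rate bounds on the reliability function of discrete memoryless channels for list decoding,'' arXiv:1912.04411, 2019.
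\bibitem{BHS} A. Brown, P. R. Halmos, and A. L. Shields, ``Ces\`aro operators,'' \emph{Acta Sci. Math. (Szeged)}, vol. 26, 1965.
\bibitem{Bremaud} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\end{thebibliography}
\end{document}
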